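# Quadratic sheaves are resolved by projection from a point

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, the ground field $k$ is algebraically closed of characteristic different from $2$, and $F=\{f=0\}\subseteq\mathbb P^3$ is a surface of degree $d$.

Suppose for the moment that the only singularities of $F$ are nodes. On its minimal resolution, denote by $E_P$ the curve over a node $P$ and by $H$ the pull-back of a plane section. A set $\Delta$ of nodes is called *$\delta/2$-even*, $\delta=0,1$, when $\sum_{P\in\Delta}E_P+\delta H\sim 2D$ for some divisor $D$.

Let $\mathcal F$ be the reflexive sheaf on $F$ which agrees with $\mathcal O(-D)$ on the smooth locus. Since $F$ is a normal surface, $\mathcal F$ is Cohen–Macaulay. The isomorphism $\mathcal F^{\otimes2}\cong\mathcal O_F(-\delta)$ on the smooth locus extends to a symmetric form identifying $\mathcal F(\delta)$ with the dual of $\mathcal F$.

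The completed local ring at a node $P$ has class group $\mathbb Z/2$. The non-zero class is that of the ideal of a line on the quadric cone, which needs two generators. The class of $\mathcal F$ is the parity of $D\cdot E_P$, and this is odd exactly for $P\in\Delta$. Hence
$$
\dim_k\mathcal F\otimes k(P)=\begin{cases}1&\text{if }P\in F\setminus\Delta,\\ 2&\text{if }P\in\Delta.\end{cases}\tag{0.1}
$$

We now drop all hypotheses on $F$, which may be reducible or non-reduced. The sheaf above is the model for the following notion, taken from [C–C1].

**Definition 0.2.** Let $\delta\in\mathbb Z$. A coherent, reflexive, locally Cohen–Macaulay sheaf $\mathcal F$ on $F$ is *$\delta/2$-quadratic* if it carries a symmetric bilinear form $\sigma\colon\mathcal F\times\mathcal F\to\mathcal O_F(-\delta)$ inducing an isomorphism $\mathcal F(\delta)\cong\mathcal Hom_{\mathcal O_F}(\mathcal F,\mathcal O_F)$.

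Sections 1 and 2 contain a short proof of the structure theorem of Casnati and Catanese.

**Theorem 0.3** ([C–C1], theorem 0.3). *For every $\delta/2$-quadratic sheaf $\mathcal F$ on a surface $F\subseteq\mathbb P^3$ of degree $d$ there are a vector bundle $\mathcal E$ on $\mathbb P^3$ and an exact sequence*
$$
0\to\mathcal E^\vee(-d-\delta)\xrightarrow{\ \varphi\ }\mathcal E\to\mathcal F\to0\tag{0.3.1}
$$
*with $\varphi$ symmetric.*

The corank of $\varphi$ at $P$ is $\dim_k\mathcal F\otimes k(P)$, so (0.1) gives

**Corollary 0.4.** *If $\Delta$ is a $\delta/2$-even set on a nodal surface $F$ of degree $d$, then some symmetric map of vector bundles $\mathcal E^\vee(-d-\delta)\to\mathcal E$ has corank $0$ outside $F$, corank $1$ on $F\setminus\Delta$ and corank $2$ on $\Delta$.* ∎

The corollary answers a conjecture made by Barth and by Catanese in 1979. The case where $\mathcal E$ is a sum of line bundles was settled in [Ca].

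The proof in [C–C1], with the correction [C–C2], follows Walter's work [Wa]. One chooses a Lagrangian submodule of $H^1_*(\mathcal F):=\bigoplus_mH^1(\mathcal F(m))$ and turns it into a resolution of $\mathcal F$ by the Horrocks correspondence. One then shows that the obstruction to lifting $\sigma$ to this resolution vanishes, and finally that the lift is an isomorphism. Eisenbud, Popescu and Walter observed that the statement on $\mathbb P^n$ needs a parity condition when $n\equiv1\pmod4$ ([E–P–W], theorem 9.1). Kuznetsov's treatment of $\mathbb P^n$ ([Ku], sections 3 and 4) also goes through a Lagrangian submodule.

None of these steps occurs below, and the parity of $d+\delta$ plays no role. Projection from a point $o\notin F$ displays $\mathcal F$ as the cokernel of a characteristic matrix $t-T$. This matrix is symmetric from the start, but it is defined only outside $o$. A single finite-dimensional vector space prevents it from extending across $o$, and we shrink that space by gluing in hyperbolic planes, one at a time.

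The two tools are not new. Symmetric characteristic matrices are classically obtained from trace forms; see [Hn], where the method is traced to Bender. The gluing in proposition 2.2 is the rank one case of Kuznetsov's hyperbolic extension ([Ku], proposition 1.1 and section 2), written here with Eichler's transformations [Ei]. Kuznetsov uses it to remove cohomology from a symmetric resolution already given on the whole of $\mathbb P^n$. The extension of a quadratic space across the closed point of a regular local ring of dimension three, up to Witt equivalence, is the theme of [O–P–S–S], and the freeness criterion in lemma 1.2 is Horrocks' [Ho]. What we have not found elsewhere is the combination of these ideas into a proof that (0.3.1) exists.

Section 3, which is not needed for the theorem, contains an example and some further properties of the resolution.

## 1. A resolution of $\mathcal F$ outside a point

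Besides the basic properties of sheaf cohomology, the proof uses three textbook facts.

- i) Over a regular local ring of dimension $n$, a finitely generated module of depth $n$ is free ([B–H], theorem 1.3.3).
- ii) Over a noetherian local ring, the depth of a finitely generated module is the least $i$ for which its local cohomology $H^i_{\mathfrak m}$ is non-zero. If the ring has depth at least $2$, so does the dual of any such module ([B–H], 3.5.7 and 1.4.19).
- iii) One has $H^1_*(\mathbb P^2,\mathcal O)=0$, and $H^1_*(\mathbb P^2,\mathcal V)$ is finite-dimensional for every vector bundle $\mathcal V$ ([Ha], III.5.1, III.5.2 and III.7.8).

Fix $\mathcal F$ and $\sigma$ as in definition 0.2, and set $\mathcal L:=\mathcal O_{\mathbb P^3}(-d-\delta)$. For a vector bundle $\mathcal K$ on an open set $X\subseteq\mathbb P^3$ we write $\mathcal K^*:=\mathcal Hom(\mathcal K,\mathcal L|_X)$.

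A *symmetric resolution on $X$* is a vector bundle $\mathcal K$ on $X$ with a symmetric bilinear form $b\colon\mathcal K\times\mathcal K\to\mathcal L|_X$, such that the map $\varphi\colon x\mapsto b(x,\cdot)$ fits into an exact sequence
$$
0\to\mathcal K\xrightarrow{\ \varphi\ }\mathcal K^*\xrightarrow{\ \gamma\ }\mathcal F|_X\to0 .
$$
For $X=\mathbb P^3$ this is (0.3.1), with $\mathcal E=\mathcal K^*$.

Choose coordinates $z_0,z_1,z_2,t$ such that $o:=(0:0:0:1)\notin F$. We may then take $f$ monic of degree $d$ in $t$. Put
$$
U:=\mathbb P^3\setminus\{o\},\qquad A:=U\cap\{t\ne0\}=\mathbb A^3\setminus\{0\},
$$
and let $\pi\colon U\to\mathbb P^2$ be the projection from $o$, so that $\pi^*\mathcal O(1)=\mathcal O_U(1)$. For a vector bundle $\mathcal K$ on $U$ define
$$
\ell(\mathcal K):=\dim_kH^1(A,\mathcal K).
$$
The map $\pi|_A$ is affine, and the direct image of $\mathcal O_A$ is $\bigoplus_{m\in\mathbb Z}\mathcal O(m)$. Hence $H^1(A,\pi^*\mathcal V)=H^1_*(\mathbb P^2,\mathcal V)$ for every vector bundle $\mathcal V$ on $\mathbb P^2$, and iii) gives
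$$
\ell(\pi^*\mathcal V)<\infty,\qquad H^1(A,\mathcal O_A)=0.\tag{1.0}
$$

**Proposition 1.1.** *There is a symmetric resolution $(\mathcal K,b)$ on $U$ with $\ell(\mathcal K)<\infty$.*

*Proof.* Let $\mathcal V:=\pi_*\mathcal F$, which is coherent because $\pi|_F$ is finite. Being a dual, $\mathcal F$ embeds locally in a free $\mathcal O_F$-module. So its non-zero stalks at closed points have dimension $2$, and they are Cohen–Macaulay by hypothesis. Local parameters at a closed point of $\mathbb P^2$ therefore form a regular sequence on $\mathcal V$, and $\mathcal V$ is a vector bundle by i).

We have $\pi_*\mathcal O_F=\bigoplus_{i=0}^{d-1}\mathcal O(-i)\,t^i$. Let $\tau\colon\pi_*\mathcal O_F\to\mathcal O(1-d)$ be the coefficient of $t^{d-1}$, and consider the symmetric form
$$
q:=\tau\circ\sigma\colon\ \mathcal V\times\mathcal V\to\mathcal O_{\mathbb P^2}(1-d-\delta).
$$
This form is perfect. Indeed, over a standard chart $\operatorname{Spec}R$ of $\mathbb P^2$ the surface has coordinate ring $B=R[t]/(f)$, and $\mathcal F$ corresponds to a $B$-module $M$. The matrix $(\tau(t^{i+j}))_{0\le i,j<d}$ has ones on the antidiagonal and zeros above it, so $\tau$ identifies the $B$-modules $B$ and $\operatorname{Hom}_R(B,R)$. The map $x\mapsto q(x,\cdot)$ is then the composition
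$$
M\cong\operatorname{Hom}_B(M,B)\cong\operatorname{Hom}_B\big(M,\operatorname{Hom}_R(B,R)\big)=\operatorname{Hom}_R(M,R).
$$

Multiplication by $t$ on $\mathcal F$ gives a map $T\colon\mathcal V(-1)\to\mathcal V$. Since $\sigma$ is $\mathcal O_F$-bilinear, $q(Tx,y)=q(x,Ty)$. We keep the names $q$ and $T$ for the pull-backs to $U$. The sequence
$$
0\to\pi^*\mathcal V(-1)\xrightarrow{\ t-T\ }\pi^*\mathcal V\to\mathcal F\to0\tag{1.1.1}
$$
is exact: over $\operatorname{Spec}R$ it reads $0\to M[t]\to M[t]\to M\to0$, where the last map $\sum t^ix_i\mapsto\sum T^ix_i$ takes the remainder on division by $t-T$.

Put $\mathcal K:=\pi^*\mathcal V(-1)$. Then $q$ identifies $\pi^*\mathcal V$ with $\mathcal K^*$, and $t-T$ becomes the map attached to the symmetric form
$$
b(x,y):=t\,q(x,y)-q(Tx,y).
$$
Finally, $\ell(\mathcal K)<\infty$ by (1.0). ∎

**Lemma 1.2.** *A symmetric resolution $(\mathcal K,b)$ on $U$ with $\ell(\mathcal K)=0$ extends to a symmetric resolution on $\mathbb P^3$.*

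*Proof.* Let $\overline{\mathcal K}$ be the double dual of a coherent extension of $\mathcal K$ to $\mathbb P^3$. By ii) its depth at $o$ is at least $2$. Since $A\cup\{o\}$ is affine, the local cohomology sequence gives $H^2_{\{o\}}(\overline{\mathcal K})\cong H^1(A,\mathcal K)=0$. So the depth is $3$, and $\overline{\mathcal K}$ is a vector bundle by i).

In a local frame at $o$, the entries of $b$ are regular outside $o$, hence also at $o$. Thus $b$ extends to a symmetric form on $\overline{\mathcal K}$, and $\varphi$ remains injective. On the complement of $F$, the determinant of $\varphi$ can vanish only at $o$. A regular function on a smooth threefold has no isolated zero, so $\varphi$ is invertible at $o$ and its cokernel is still $\mathcal F$. ∎

## 2. Proof of theorem 0.3

It remains to pass from $\ell<\infty$ to $\ell=0$.

**Claim 2.1.** *If $(\mathcal K,b)$ is a symmetric resolution on $U$ with $0<\ell(\mathcal K)<\infty$, then there is a symmetric resolution $(\mathcal K',b')$ on $U$ with $\ell(\mathcal K')<\ell(\mathcal K)$.*

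Granting the claim, we can conclude.

*Proof of theorem 0.3.* Start from proposition 1.1, apply claim 2.1 until $\ell=0$, and extend across $o$ by lemma 1.2. ∎

The claim rests on the following construction.

**Proposition 2.2.** *Let $(\mathcal K,b)$ be a symmetric resolution on an open set $X$, and let $\xi\in H^1(X,\mathcal K(m))$. Then there are a symmetric resolution $(\mathcal K',b')$ on $X$ and exact sequences*
$$
0\to\mathcal L(m)\to\mathcal K'\to\mathcal G\to0,\qquad 0\to\mathcal K\to\mathcal G\to\mathcal O(-m)\to0\tag{2.2.1}
$$
*on $X$, the second of which has extension class $\xi$.*

*Proof.* Give $\mathcal H:=\mathcal O(-m)\oplus\mathcal K\oplus\mathcal L(m)$ the symmetric $\mathcal L$-valued form whose quadratic form is
$$
Q(a,x,c):=b(x,x)+2ac .
$$
Thus $\mathcal H$ is the orthogonal sum of $\mathcal K$ and a hyperbolic plane. The form on the plane is perfect, so we have an exact sequence
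$$
0\to\mathcal H\to\mathcal H^*\xrightarrow{\ \gamma'\ }\mathcal F|_X\to0,\qquad\gamma'(\lambda):=\gamma(\lambda|_{\mathcal K}).\tag{2.2.2}
$$
For a local section $v$ of $\mathcal K(m)$ define a local endomorphism of $\mathcal H$ by
$$
g_v(a,x,c):=\big(a,\ x+av,\ c-b(x,v)-\tfrac12a\,b(v,v)\big).
$$
These maps have three properties.

a) $Q\circ g_v=Q$. Indeed $b(x,x)$ increases by $2a\,b(x,v)+a^2b(v,v)$, and $2ac$ decreases by the same amount.

b) $g_u\circ g_v=g_{u+v}$; in particular $g_v$ has inverse $g_{-v}$. This is clear for the first two components. For the third, the symmetry of $b$ gives
$$
b(x,v)+\tfrac12a\,b(v,v)+b(x+av,u)+\tfrac12a\,b(u,u)=b(x,u+v)+\tfrac12a\,b(u+v,u+v).
$$

c) $\gamma'(\lambda\circ g_v)=\gamma'(\lambda)$ for every local section $\lambda$ of $\mathcal H^*$. Indeed, on the summand $\mathcal L(m)$ the map $\lambda$ is multiplication by a section $e$ of $\mathcal O(-m)$. Since $g_v(0,x,0)=(0,x,-b(x,v))$, we get $(\lambda\circ g_v)|_{\mathcal K}=\lambda|_{\mathcal K}-\varphi(ev)$, and $\gamma\circ\varphi=0$.

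Now represent $\xi$ by a Čech cocycle $(v_{ij})$ on an open covering $(X_i)$ of $X$. By b), the $g_{v_{ij}}$ form a cocycle, and they glue the bundles $\mathcal H|_{X_i}$ to a vector bundle $\mathcal K'$. By a), the forms glue to a symmetric form $b'$. By c), the sequences (2.2.2) glue to an exact sequence $0\to\mathcal K'\to\mathcal K'^*\to\mathcal F|_X\to0$.

Each $g_v$ is the identity on $\mathcal L(m)$ and acts on the quotient by $(a,x)\mapsto(a,x+av)$. This gives (2.2.1). ∎

*Proof of claim 2.1.* The three affine sets $U_i:=\{z_i\ne0\}$ cover $U$. Take a class $\eta\ne0$ in $H^1(A,\mathcal K)$, and represent it by a cocycle $(w_{ij})$ on the affine covering $(U_i\cap A)$. For $m$ large, each $t^mw_{ij}$ extends to a section of $\mathcal K(m)$ on $U_i\cap U_j$. These sections still form a cocycle, because $A$ is dense. Apply proposition 2.2 to its class $\xi\in H^1(U,\mathcal K(m))$.

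On $A$ the section $t$ trivializes $\mathcal O(1)$, and the sequences (2.2.1) become
$$
0\to\mathcal O_A\to\mathcal K'|_A\to\mathcal G|_A\to0,\qquad0\to\mathcal K|_A\to\mathcal G|_A\to\mathcal O_A\to0,
$$
the second with class $\eta$. Since $H^1(A,\mathcal O_A)=0$ by (1.0), they yield
$$
H^1(A,\mathcal K')\hookrightarrow H^1(A,\mathcal G)\twoheadleftarrow H^1(A,\mathcal K).
$$
The surjection kills $\eta$, which is the coboundary of $1\in H^0(A,\mathcal O_A)$. Hence $\ell(\mathcal K')<\ell(\mathcal K)$. ∎

**Remark 2.3.** Dimension three enters through lemma 1.2, where $H^1$ is the only obstruction to freeness. In higher dimension further cohomology groups appear, and the statement can fail without the parity condition of [E–P–W]. We do not treat that case.

## 3. Examples and complements

### 3.1. The case $H^1_*(\mathcal F)=0$

Here $H^1_*(\mathbb P^2,\mathcal V)=0$, and a vector bundle on $\mathbb P^2$ with this property is a sum of line bundles [Ho]. So (1.1.1) already presents $\mathcal F$ by a symmetric matrix of homogeneous polynomials, and section 2 is not needed. This is the situation of [Ca].

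For example, take $f=t^2-z_0z_1$, $\mathcal F=(z_0,t)\subseteq\mathcal O_F$, $\delta=1$ and $\sigma(x,y)=xy/z_0$. In the basis $z_0,t$ of $\mathcal V\cong\mathcal O(-1)^{\oplus2}$ we find
$$
q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}0&z_1\\z_0&0\end{pmatrix},\qquad b=\begin{pmatrix}-z_0&t\\t&-z_1\end{pmatrix}.
$$

### 3.2. The rank and the cohomology of $\mathcal E$

The induction starts from $\ell=\dim_kH^1_*(\mathcal F)$, and each step raises the rank by $2$. In corollary 0.4 the bundle $\mathcal V$ has rank $d$, so one can take $\operatorname{rk}\mathcal E\le d+2\dim_kH^1_*(\mathcal F)$.

At the cost of a larger rank, one can arrange in theorem 0.3 that $H^2_*(\mathcal E)=0$, as holds for the bundle of [C–C1]. Following the idea of [Ku], apply proposition 2.2 on $X=\mathbb P^3$ to a non-zero $\xi\in H^1(\mathcal K(m))$. Since $H^1_*(\mathbb P^3,\mathcal O)=0$, we get
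$$
H^1_*(\mathcal K')\hookrightarrow H^1_*(\mathcal G)\twoheadleftarrow H^1_*(\mathcal K),
$$
and the surjection kills $\xi$. These spaces are finite-dimensional, so finitely many steps lead to $H^1_*(\mathcal K)=0$. Then $H^0_*(\gamma)$ is surjective, $H^1_*(\gamma)$ is injective, and $H^2_*(\mathcal E)=0$ by Serre duality. The construction of [C–C1] moreover prescribes the submodule $H^1_*(\mathcal E)\subseteq H^1_*(\mathcal F)$. This is not part of theorem 0.3, and we do not pursue it.

### 3.3. The form $\sigma$

A symmetric resolution induces a form on $\mathcal F$: given local sections $\lambda,\mu$ of $\mathcal K^*$, write $f\lambda=\varphi(x)$ and pair $\gamma(\lambda)$ with $\gamma(\mu)$ to $\mu(x)\bmod f$. For the resolutions constructed above, this form is the given $\sigma$.

Indeed, adding a hyperbolic plane changes $\mu(x)$ by a multiple of $f$, so it suffices to check (1.1.1) over $\operatorname{Spec}R$. Write $f(t)-f(s)=(t-s)\sum_{i<d}t^if_i(s)$. The polynomial $f_i$ is monic of degree $d-1-i$, and $t^{i+1}f_i(t)$ is congruent modulo $f$ to a polynomial of degree at most $i$. Hence $(f_i(t))$ and $(t^i)$ are dual bases of $B$ with respect to $\tau$. For $\lambda,\mu\in M$ we have $x=\sum t^if_i(T)\lambda$, because $f(T)=0$. Therefore
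$$
\mu(x)=\sum_it^i\,\tau\big(f_i(t)\,\sigma(\lambda,\mu)\big)\equiv\sigma(\lambda,\mu)\pmod f .
$$

## References

[B–H] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, Cambridge University Press, 1993.

[C–C1] G. Casnati, F. Catanese, *Even sets of nodes are bundle symmetric*, J. Differential Geom. 47 (1997), 237–256; arXiv:alg-geom/9602024.

[C–C2] G. Casnati, F. Catanese, *Errors in the paper "Even sets of nodes are bundle symmetric"*, J. Differential Geom. 50 (1998), 415.

[Ca] F. Catanese, *Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications*, Invent. Math. 63 (1981), 433–465.

[Ei] M. Eichler, *Quadratische Formen und orthogonale Gruppen*, Springer, 1952.

[E–P–W] D. Eisenbud, S. Popescu, C. Walter, *Lagrangian subbundles and codimension 3 subcanonical subschemes*, Duke Math. J. 107 (2001), 427–467; arXiv:math/9906170.

[Ha] R. Hartshorne, *Algebraic geometry*, Springer, 1977.

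[Hn] C. Hanselka, *Characteristic polynomials of symmetric matrices over the univariate polynomial ring*, arXiv:1610.06634.

[Ho] G. Horrocks, *Vector bundles on the punctured spectrum of a local ring*, Proc. London Math. Soc. 14 (1964), 689–713.

[Ku] A. Kuznetsov, *Quadric bundles and hyperbolic equivalence*, arXiv:2108.01546.

[O–P–S–S] M. Ojanguren, R. Parimala, R. Sridharan, V. Suresh, *Witt groups of the punctured spectrum of a 3-dimensional regular local ring and a purity theorem*, J. London Math. Soc. 59 (1999), 521–540.

[Wa] C. Walter, *Pfaffian subschemes*, J. Algebraic Geom. 5 (1996), 671–704.
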